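\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.5cm]{geometry}
\usepackage[title]{appendix}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\ee}{\mathbf e}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\hO}{\widehat O}
\let\div\relax
\DeclareMathOperator{\div}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Isolated dissipative Euler flows and the Isett--Oh conjecture\thanks{Mathematics Subject Classification: 35Q31, 35D30, 76B03, 54E52.}}
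\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $0<\gamma<\frac13$, the kinetic energy of a $C^\gamma$ weak solution of the Euler equations is H\"older continuous with exponent $\gamma^*=\frac{2\gamma}{1-\gamma}$. Isett and Oh [Arch. Ration. Mech. Anal., 221, 2016] conjectured that the energy of a Baire generic solution is nowhere more regular than this, so that monotone dissipation is unstable. De Rosa and Tione [Anal. PDE, 15, 2022] proved this in three dimensions within the closure of the smoother solutions, and left open the case of the full space.

We settle the conjecture for all $0<\gamma<\frac13$ and all dimensions $d\ge2$. It is false as stated. Every bounded positive $C^{\gamma^*}$ function, for instance a smooth strictly decreasing one, is the energy of a solution that is an isolated point of the space of all $C^\gamma$ solutions. On the other hand, the conjecture holds in a stronger form in the space of all little H\"older solutions. The main tool is a version of the staircase traveling waves of Du, Li and Ye, which we use to make the Newton--Nash iteration local and scale invariant.
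\end{abstract}

\noindent\textit{Keywords}: Euler equations; energy regularity; Baire category; convex integration.

\tableofcontents

\section{Introduction and main results}

We consider the incompressible Euler equations
\begin{equation}\label{E}
\partial_tv+\div(v\otimes v)+\nabla p=0,\qquad \div v=0
\end{equation}
on $\R\times\T^d$, where $\T^d=\R^d/\Z^d$ and $d\ge2$. The kinetic energy is $e_v(t)=\int_{\T^d}|v(t,x)|^2\dd x$. Write $\delta_hv(t,x)=v(t,x+h)-v(t,x)$. We denote by $\cS^\gamma$ the complete metric space of all continuous weak solutions with
\[
\|v\|_\gamma:=\|v\|_0+|v|_\gamma<\infty,\qquad
\|v\|_0:=\sup_{t,x}|v|,\qquad |v|_\gamma:=\sup_{h\ne0}|h|^{-\gamma}\|\delta_hv\|_0 .
\]

Onsager \cite{On} predicted that $\frac13$ is the critical exponent for the conservation of $e_v$. Conservation for $\gamma>\frac13$ was proved by Constantin, E and Titi \cite{CET}, following Eyink \cite{Ey}. The convex integration method of De Lellis and Sz\'ekelyhidi \cite{DS09,DS13} led to Isett's nonconservative solutions for $\gamma<\frac13$ in three dimensions \cite{Is18}, and then to the solutions with prescribed smooth positive energy of Buckmaster, De Lellis, Sz\'ekelyhidi and Vicol \cite{BDSV}. In two dimensions the corresponding results are due to Giri and Radu \cite{GR} and to Du, Li and Ye \cite{DLY}. Recently, Giardi and Sz\'ekelyhidi \cite{GS} reached the same exponent for ideal MHD.

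Below the threshold the energy is not arbitrary. Isett \cite{Is23} proved that for $v\in\cS^\gamma$ and $0<\gamma\le\frac13$,
\begin{equation}\label{ereg}
|e_v(t)-e_v(s)|\le C_v|t-s|^{\gamma^*},\qquad \gamma^*:=\frac{2\gamma}{1-\gamma}.
\end{equation}
Isett and Oh \cite[Conjecture 1]{IO16} conjectured that this bound is sharp, and generically so:
\begin{enumerate}
\item[(a)] There is $v\in\cS^\gamma$ such that $e_v\notin W^{\gamma^*+\epsilon,p}(I)$ for every $\epsilon>0$, every $p\ge1$ and every open interval $I$.
\item[(b)] The solutions with this property form a residual subset of $\cS^\gamma$.
\end{enumerate}
For $\gamma<\frac13$, part (b) would imply that an arbitrarily small perturbation destroys the monotonicity of the energy. In their words, the conjecture
\begin{quotation}
\noindent\textit{conveys a sense in which anomalous dissipation should be unstable and nongeneric for weak solutions to Euler with regularity strictly below $1/3$.}
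\end{quotation}
For $d=3$ and $\gamma<\frac15$, they realized all nonnegative compactly supported energy profiles with H\"older exponent larger than $\gamma^*$ \cite{IO17}. The best result so far is due to De Rosa and Tione \cite{DT}, who work on $[0,T]\times\T^3$ with $\gamma<\frac13$. They proved (a), and they proved (b) with $\cS^\gamma$ replaced by the closure of $\bigcup_{\beta>\gamma}\cS^\beta$. About the original statement they write:
\begin{quotation}
\noindent\textit{it is not clear to the authors if the same statement is true if one considers as a complete metric space [\dots] all the $C^\theta(\T^3\times[0,T])$ solutions [\dots]. This would solve [the conjecture] completely.}
\end{quotation}
The remaining question is therefore the following.
\begin{center}
\textbf{Is a nowhere regular energy profile generic among all $C^\gamma$ weak solutions?}
\end{center}
The answer is no.

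\begin{thm}\label{T1}
Let $d\ge2$ and $0<\gamma<\frac13$, and let $e:\R\to[0,\infty)$ be bounded and uniformly $\gamma^*$-H\"older continuous. Then there is $v\in\cS^\gamma$ with $e_v=e$. If the set $\{e>0\}$ is dense in $\R$, then $v$ can be chosen to be an isolated point of $\cS^\gamma$.
\end{thm}

Taking a positive Weierstrass-type function for $e$ gives (a) in every dimension. A residual subset of a complete metric space contains every isolated point, so taking a smooth $e$ disproves (b). In particular, the solutions with smooth, strictly decreasing energy form a set with nonempty interior. By \eqref{ereg}, the regularity assumption on $e$ is necessary.

There is also an explicit counterexample to (b), which includes the endpoint exponent.

\begin{thm}\label{T2}
Let $d\ge2$ and $0<\gamma\le\frac13$. Put $f(s)=\sum_{n\ge0}10^{-n\gamma}\cos(2\pi10^ns)$ and $v=(f(x_2)+\dots+f(x_d))\,\ee_1$. Then every $v'\in\cS^\gamma$ with $\|v'-v\|_\gamma<1$ is a steady shear flow, and hence has constant energy.
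\end{thm}

Both counterexamples saturate their H\"older bound at arbitrarily small scales. Once this is excluded, the conjecture becomes true. Define the space of \emph{little H\"older solutions} by
\[
\cS^\gamma_0:=\Big\{v\in\cS^\gamma:\ \lim_{r\to0}\omega_v(r)=0\Big\},\qquad
\omega_v(r):=\sup_{0<|h|\le r}|h|^{-\gamma}\|\delta_hv\|_0 .
\]
It is a closed subset of $\cS^\gamma$.

\begin{thm}\label{T3}
Let $d\ge2$ and $0<\gamma<\beta<\frac13$. Then $\cS^\beta$ is dense in $\cS^\gamma_0$. Moreover, the set of $v\in\cS_0^\gamma$ such that
\[
e_v\notin W^{\gamma^*,p}(I)\qquad\text{for every $1\le p<\infty$ and every open interval $I$}
\]
is residual in $\cS^\gamma_0$.
\end{thm}

Since $W^{\gamma^*+\epsilon,p}(I)\subset W^{\gamma^*,1}(I)$ for bounded $I$, this property is stronger than the one in (a). The density statement shows that, on the time axis $\R$, the closure used in \cite{DT} is exactly $\cS_0^\gamma$. To our knowledge, no form of (b) was known in two dimensions.

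\begin{rem}
The conjecture is stated in \cite{DT} with the space-time H\"older norm. This gives the same space and the same topology. Indeed, the difference $D=v'-v$ of two solutions satisfies $\partial_tD=-\PP\div(D\otimes v'+v\otimes D)$, where $\PP$ is the Leray projection, and a Littlewood--Paley decomposition gives $\|D\|_{C^\gamma_{t,x}}\lesssim(1+\|v\|_\gamma+\|v'\|_\gamma)\|D\|_\gamma$. The proofs of isolation and of Theorem~\ref{T2} are local in time, so they also answer the question of \cite{DT} on $[0,T]$. We do not address part (a) at $\gamma=\frac13$.
\end{rem}

\section{Overview of the approach}

Suppose that two solutions have different velocities at a point. Each carries its fine structure along its own flow, so after a short time the two structures are translated relative to each other. Translations are not continuous in $C^\gamma$. Hence a solution that oscillates with amplitude $r^\gamma$ at small scales $r$, near every point and in every direction, cannot be perturbed at all. A similar effect makes the classical solution map discontinuous in $C^{1,\alpha}$; see Misio{\l}ek and Yoneda \cite{MY}.

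We therefore need a convex integration scheme that attains the exponent $\gamma$ exactly. Theorem~\ref{T3} needs the same precision, because $\omega_v(r)$ may decay arbitrarily slowly, so that even a logarithmic loss is fatal. The schemes of \cite{BDSV,GR,DLY} lose small powers of the frequency. We construct a scheme with a fixed ratio between consecutive frequencies, whose constants do not depend on the size of the torus.

The key idea comes from Du, Li and Ye \cite{DLY}. Giri and Radu \cite{GR} separate shear flows of different directions by oscillations in time. In \cite{DLY} these oscillations are replaced by traveling waves, so that all directions are present at every time and the energy can be prescribed. The waves are multiplied together in a staircase pattern that keeps their supports disjoint. We use the profiles
\[
g_{i,k}=h_*(\theta_{i-1})\,h_k(\theta_i),\qquad \theta_i=\kappa_i(\Phi_i^1-t).
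\]
Here $\Phi_i$ is the inverse flow on the $i$-th time slab, $k$ is a direction, and $h_*$ and the $h_k$ are periodic functions with disjoint supports. In \cite{DLY} the steps of the staircase are Newton levels. Here they are consecutive time slabs (Figure~\ref{fig}), which removes the need for gluing.

\begin{figure}[h]
\[
\begin{array}{c|cccc}
&\theta_{i-1}&\theta_i&\theta_{i+1}&\theta_{i+2}\\ \hline
g_{i,k}&h_*&h_k&&\\
g_{i+1,k}&&h_*&h_k&\\
g_{i+2,k}&&&h_*&h_k
\end{array}
\]
\caption{Consecutive rows have disjoint supports.}\label{fig}
\end{figure}

Our main observation is that a traveling wave oscillates in space as fast as it does in time. The linearized Euler equation that removes the error $g_{i,k}^2-1$ can therefore be solved to high order by geometric optics. This uses only differential operators, with no Leray projection and no inverse divergence. The correction is also almost orthogonal to the background flow, so the Picard iteration of \cite{DLY} is not needed.

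The sizes are as follows. In units in which $|\nabla v|\le1$ and the stress has size $a^2$, we add a Newton correction of size $a^2$ and shear flows of size $a$ and frequency $a^{-3}$. The new stress has size almost $a^4$. A change of units then restores the original situation.

Several other ingredients have precedents. Temporal correctors appear in work of Cheskidov and Luo \cite{CL}, and potentials for localized plane waves in \cite{DS09}. Galilean invariant estimates and localized constructions were developed in \cite{Is17,IO16,Is24}. The deformation of the building blocks by the flow follows \cite{DaS,BDSV}. High-order expansions in material derivatives replace the Newton levels in \cite{GS} as well.

\medskip
\noindent\textbf{Organization of this paper.} Section~\ref{S3} contains the iteration and the proofs of Theorems~\ref{T1} and~\ref{T2}. Theorem~\ref{T3} is proved in Section~\ref{S4}. Appendix~\ref{AA} shows how to coarse grain a rough solution without loss. Appendix~\ref{AB} contains two standard tools.

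\medskip
\noindent\textbf{Notation.} All fields are defined on $\R\times\R^d$, or on a time slab, and are periodic in $x$. No constant depends on the period. We write $z=(t,x)$, $D_b=\partial_t+b\cdot\nabla$ and $X\odot Y=\frac12(X\otimes Y+Y\otimes X)$. The symbol $\fint$ denotes the spatial mean, and
\[
\cL_bX:=\partial_tX+2\div(b\odot X).
\]

Given a velocity field $v$, the \emph{frame at} $z_0=(t_0,x_0)$ is the Galilean change of variables $F\mapsto F(t_0+t,x_0+x+tV)$ with $V=v(z_0)$. In it, $V$ is also subtracted from all velocities. We measure derivatives in these frames:
\[
[F]_j:=\sup_{z_0}\ \max_{i+|\alpha|=j}\big|(\partial_t+V\cdot\nabla)^i\partial_x^\alpha F(z_0)\big|,\qquad V=v(z_0).
\]
At each point these derivatives have constant coefficients, so the usual product and chain rules apply. Replacing $v$ by a field at bounded uniform distance changes $[F]_j$ by at most a bounded factor. We write $F=O(A;\mu)$ if $[F]_j\le C_jA\mu^j$ for all $j\ge0$.

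\section{The construction of isolated weak solutions}\label{S3}

\subsection{Iteration proposition}

An \emph{Euler--Reynolds flow} is a smooth pair $(v,R)$, with $R$ symmetric and trace free, such that
\begin{equation}\label{ER}
\partial_tv+\div(v\otimes v)+\nabla p=\div R,\qquad\div v=0
\end{equation}
for some periodic pressure $p$. Fix $0<\gamma<\beta<\frac13$ and an integer $m\ge3$ with $(3m+1)\beta\le m-2$. For a large integer $\Lambda$, set
\[
N=4m,\qquad a=\Lambda^{-m},\qquad\lambda=a^{-3},\qquad K=\Lambda\lambda .
\]
The choice of $m$ gives
\begin{equation}\label{par}
aK^\sigma\le\Lambda^{-2}\qquad\text{for }\sigma\le\beta .
\end{equation}
In this section, implicit constants may depend on $d$, on $m$ and on the number of derivatives, but not on $\Lambda$. A small constant $\eta=\eta(d)>0$ is fixed in Section~\ref{NN}.

\begin{defn}
Let $(v,R)$ be an Euler--Reynolds flow with integer period, let $e$ be a continuous function of time, and let $G=e-\fint|v|^2$ be the energy gap. The triple $(v,R,e)$ is \emph{normalized} if
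\begin{gather}
[v]_j\le1\quad(1\le j\le N),\qquad [R]_j\le\eta a^2\quad(0\le j\le N),\label{N1}\\
0\le G\le3a^2,\qquad R(t,\cdot)=0\ \text{ whenever }G(t)<a^2.\label{N2}
\end{gather}
It is normalized \emph{in the units} $(\ell,U)$ if, with $T=\ell/U$, the triple
\[
\big(U^{-1}v(Tt,\ell x),\ U^{-2}R(Tt,\ell x),\ U^{-2}e(Tt)\big)
\]
is normalized.
\end{defn}

\begin{prop}[Iteration]\label{P1}
There is $C_0=C_0(d,m)$ such that the following holds for all large $\Lambda$. Let $\sigma\in\{\gamma,\beta\}$ and let $(v,R,e)$ be normalized, with
\begin{equation}\label{osc}
|e(t)-e(s)|\le a^4\qquad\text{for }|t-s|\le1 .
\end{equation}
Then there is an Euler--Reynolds flow $(v',R')$ with the same period and with these properties.
\begin{enumerate}
\item[(i)] $(v',R',e)$ is normalized in the units $(K^{-1},K^{-\sigma})$, and $G'=e-\fint|v'|^2$ satisfies $G'\ge\min\{G,a^2K^{-2\sigma}\}$.
\item[(ii)] $\|v'-v\|_0+\lambda^{-1}\|\nabla(v'-v)\|_0\le C_0a$.
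\item[(iii)] Let $z_0=(t_0,x_0)$, $1\le j\le d$ and $r=1/(2\lambda)$. If $G\ge a^2$ on $[t_0-1,t_0+1]$, then there is $z$ with $|z-z_0|\le3$ such that
\[
|\delta_{r\ee_j}\delta_hv'(z)|\ge a/C_0\qquad\text{whenever }h_j=r\text{ and }|h|\le dr .
\]
\end{enumerate}
\end{prop}

The next proposition is the source of isolation. It holds for all $0<\gamma<\frac12$.

\begin{prop}[Galilean rigidity]\label{P2}
Let $v,v'\in\cS^\gamma$ and $D=v'-v$. There is $C=C(v,v')$ such that, for all $z$ and all $|s|,|y|\le1$, with $h=sD(z)$,
\[
|\delta_y\delta_hv(z)|\le2|D|_\gamma|y|^\gamma+C(|s|+|y|)^{\gamma(1+\gamma)} .
\]
\end{prop}

From now on $\Lambda$ is large enough for Proposition~\ref{P1} and for $16C_0^2K^{-\gamma}\le1$, where we assume $C_0\ge1$.

\begin{cor}\label{C1}
Let $(v_0,R_0,e)$ be defined on $\R\times\T^d$ and normalized in the units $(\ell_0,U_0)$, where $1/\ell_0\in\mathbb N$. With $T_0=\ell_0/U_0$, assume that
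\begin{equation}\label{ehyp}
|e(t)-e(s)|\le a^4U_0^2\,(|t-s|/T_0)^{\gamma^*}\qquad\text{for }|t-s|\le T_0 .
\end{equation}
Then there is $v\in\cS^\gamma$ with $e_v=e$ and $\|v-v_0\|_\gamma\le C_\Lambda U_0\ell_0^{-\gamma}$. If $e$ is also Lipschitz, we can choose $v\in\cS^\beta$.
\end{cor}

\begin{proof}
Put $\ell_q=\ell_0K^{-q}$, $U_{q+1}=K^{-\sigma_q}U_q$ and $T_q=\ell_q/U_q$, with $\sigma_q\in\{\gamma,\beta\}$. We apply Proposition~\ref{P1} repeatedly, in the units $(\ell_q,U_q)$, to obtain flows $(v_q,R_q)$. This requires that $e$ oscillate by at most $a^4U_q^2$ on intervals of length $T_q$.

As long as $\sigma_q=\gamma$, the requirement follows from \eqref{ehyp}, since $U_q^2T_q^{-\gamma^*}$ does not depend on $q$. At each step, $T_q/U_q^2$ is multiplied by $K^{3\sigma_q-1}<1$. So if $e$ is Lipschitz, the requirement holds from some step on for either choice of exponent, and from that step on we take $\sigma_q=\beta$.

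By (ii), $v_q$ converges uniformly to some $v$. The stresses and the gaps tend to zero uniformly, so $v$ is a weak solution with energy $e$. Also
\[
\|\delta_h(v-v_0)\|_0\le C_\Lambda\sum_qU_q\min\{1,|h|/\ell_q\},\qquad U_q\le U_0(\ell_q/\ell_0)^\gamma .
\]
Summing the two geometric series gives the bound on $\|v-v_0\|_\gamma$. In the Lipschitz case $U_q\le C\ell_q^\beta$ for all $q$, and so $v\in\cS^\beta$.
\end{proof}

\noindent\textbf{Propositions \ref{P1} and \ref{P2} imply Theorem \ref{T1}.}
Take $v_0=0$, $R_0=0$ and $\ell_0=1$. If $U_0$ is large, then $e\le3a^2U_0^2$ and \eqref{ehyp} holds. Corollary~\ref{C1}, with all $\sigma_q=\gamma$, gives $v\in\cS^\gamma$ with $e_v=e$. Here $U_q=U_0\ell_q^\gamma$. By (i) and induction, the gaps satisfy $G_q\ge\min\{e,a^2U_q^2\}$.

Assume that $\{e>0\}$ is dense, and let $v'\in\cS^\gamma$ with $D=v'-v\not\equiv0$. Choose $z_0=(t_0,x_0)$ with $D(z_0)\neq0$ and $e(t_0)>0$. Since $\sqrt d<d$, there are an index $j$, a constant $c_0>0$ and a neighborhood $Q$ of $z_0$ on which
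\[
e\ge c_0,\qquad|D^j|\ge c_0,\qquad|D|\le d\,|D^j| .
\]
For large $q$ we may apply (iii) in the units $(\ell_q,U_q)$, and the resulting point $z_q$ lies in $Q$. Put
\[
r_q=\frac{\ell_q}{2\lambda},\qquad y=r_q\ee_j,\qquad s=\frac{r_q}{D^j(z_q)},\qquad h=sD(z_q).
\]
Then $h_j=r_q$ and $|h|\le dr_q$. By (ii), $\|v-v_{q+1}\|_0\le2C_0aU_qK^{-\gamma}$. Hence
\[
|\delta_y\delta_hv(z_q)|\ge\frac{aU_q}{C_0}-8C_0aU_qK^{-\gamma}\ge\frac{aU_q}{2C_0}=c_1r_q^\gamma,\qquad c_1:=\frac{aU_0(2\lambda)^\gamma}{2C_0}.
\]
Since $|s|\le r_q/c_0$, Proposition~\ref{P2} gives $c_1\le2|D|_\gamma+o(1)$ as $q\to\infty$. Thus $|v'-v|_\gamma\ge c_1/2$, and $c_1$ does not depend on $v'$. So $v$ is isolated. \qed

\medskip
In Sections~\ref{Moll}--\ref{PfP1} we fix $(v,R,e)$ and $\sigma$ as in Proposition~\ref{P1}. Frames are those of $v$ unless stated otherwise.

\subsection{Mollification step and energy corrector}\label{Moll}

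We smooth by averaging Taylor polynomials over moving cylinders. Let $\vartheta\ge0$ be smooth, supported in the unit ball of $\R^{1+d}$, and equal to $1$ on the ball of radius $\frac12$. Let $P_{z'}F$ be the space-time Taylor polynomial of degree $N-1$ of $F$ at $z'=(t',x')$. Define
\[
\vartheta_{z'}(z)=\vartheta\big(\Lambda(t-t'),\Lambda(x-x'-(t-t')v(z'))\big),\qquad
\widetilde F(z)=\frac{\int\vartheta_{z'}(z)P_{z'}F(z)\dd z'}{\int\vartheta_{z'}(z)\dd z'} .
\]

\begin{lem}\label{Lmoll}
We have $[\widetilde F-F]_j\lesssim\Lambda^{j-N}[F]_N$ for $j\le N$, and $[\widetilde F]_j\lesssim\Lambda^{j-N}[F]_N$ for $j\ge N$.
\end{lem}

\begin{proof}
The operation commutes with Galilean changes of variables, so we may work at the origin of a frame. From $[v]_1\le1$ we get $|\nabla v|\lesssim1$ and $|\partial_tv|\lesssim1+|v|$. Gr\"onwall's inequality then gives $|v(z')|\lesssim|z'|$ for $|t'|\le1$.

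It follows that only points with $|z'|\lesssim\Lambda^{-1}$ contribute, that the denominator is at least $c\Lambda^{-d-1}$, and that $|\partial_z^\alpha\vartheta_{z'}|\lesssim\Lambda^{|\alpha|}$. It also follows that the ordinary derivatives of $F$ of order $N$ are $\lesssim[F]_N$ on the unit ball. By Taylor's theorem,
\[
|\partial_z^\alpha(P_{z'}F-P_0F)(0)|\lesssim\Lambda^{|\alpha|-N}[F]_N\qquad\text{for all }\alpha .
\]
The product rule gives the same bound for $\partial_z^\alpha(\widetilde F-P_0F)(0)$, and both claims follow.
\end{proof}

Call a smooth field $b$ \emph{$\mu$-regular} if $\|b-v\|_0+\|\nabla(b-v)\|_0\le1$ and $[b]_j\lesssim\mu^{j-1}$ for all $j\ge1$. We do not require $\div b=0$. Since $\Lambda^{-N}=a^4$, the field $\tilde v$ is $\Lambda$-regular, $\widetilde R$ is symmetric and trace free, and
\begin{equation}\label{moll}
\widetilde R=O(a^2;\Lambda),\qquad[\widetilde R]_0\le2\eta a^2,\qquad[v-\tilde v]_j+[R-\widetilde R]_j\lesssim a^4\Lambda^j\quad(j\le N).
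\end{equation}

Next let $E=\fint|v|^2$. We have $E'=-2\fint\nabla v:R$ and $\frac{\mathrm d}{\mathrm dt}\fint F=\fint D_vF$. Hence $|E^{(j)}|\lesssim a^2$ for $1\le j\le N$. Let $\widetilde G$ be the convolution of $G$, at scale $\Lambda^{-1}$, with a fixed kernel in $C_c^\infty(-1,1)$ that has integral one and vanishing moments of orders $1,\dots,N$. By \eqref{osc} and \eqref{N2},
\begin{equation}\label{Gt}
|\widetilde G-G|\lesssim a^4,\qquad|\widetilde G^{(j)}|\lesssim a^2\Lambda^j .
\end{equation}
The next gap should have size $\nu:=a^2K^{-2\sigma}$. By \eqref{par},
\begin{equation}\label{nu}
a^4\Lambda^4\le\nu\le a^2K^{-2\gamma}.
\end{equation}
Fix a smooth function $\Theta$ with $\Theta=0$ on $(-\infty,2]$ and $0\le\Theta(y)\le\sqrt{y-2}$ for $y\ge2$, with equality for $y\ge\frac52$. Define
\[
\rho:=(\nu/d)^{1/2}\,\Theta(\widetilde G/\nu),\qquad J:=\{t:\widetilde G(t)\ge2\nu\}.
\]

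\begin{lem}\label{Lrho}
We have $\rho=O(a;\Lambda)$. The tensor $\widetilde R/\rho^2$, set equal to zero where $\rho=0$, is smooth, is $O(1;\Lambda)$, and has entries at most $6d\eta$ in absolute value. The fields $\rho$, $R$ and $\widetilde R$ vanish for $t\notin J$. On $J$ we have $2\nu\le\widetilde G-d\rho^2\le\frac52\nu$.
\end{lem}

\begin{proof}
If $G(t)\ge a^2/2$, then $t\in J$ and $d\rho^2=\widetilde G-2\nu\ge a^2/3$ near $t$. The bounds at $t$ follow from \eqref{moll} and \eqref{Gt}.

If $G(t)\le a^2/2$, then $G<a^2$ on $[t-2/\Lambda,t+2/\Lambda]$, by \eqref{osc} and $|E'|\lesssim a^2$. On this interval $R=0$ and $E$ is constant. Thus $\widetilde R=0$ near $t$, and $|\widetilde G^{(j)}(t)|\lesssim a^4\Lambda^j\le\nu\Lambda^j$ for $j\ge1$. All derivatives of $\Theta$ of positive order are bounded, so $|\rho^{(j)}(t)|\lesssim a\Lambda^j$.

Every $t\notin J$ belongs to the second case. The last claim follows from the choice of $\Theta$.
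\end{proof}

\subsection{Staircase traveling waves}\label{Waves}

Let $\tau=\tau(d)\in(0,1)$ be small and put $t_i=i\tau$ for $i\in\Z$. For a $\mu$-regular field $b$, let $\Phi$ solve
\begin{equation}\label{flow}
D_b\Phi=0\quad\text{for }|t-t_i|\le2\tau,\qquad\Phi(t_i,x)=x .
\end{equation}
Since $D_b\nabla\Phi=-\nabla\Phi\nabla b$, we have $|\nabla\Phi-\Id|\le C(d)\tau$. Lemma~\ref{Ltr} shows that $\nabla\Phi$ and $(\nabla\Phi)^{-1}$ are $O(1;\mu)$.

We use phases $\phi=\zeta\cdot\Phi-ct$, where $c\in\{0,1\}$ and $\zeta$ belongs to a fixed finite subset of $\Z^d\setminus\{0\}$. They satisfy
\[
D_b\phi=-c,\qquad\xi:=\nabla\phi=O(1;\mu),\qquad|\xi|\ge\tfrac12,\qquad[\phi]_j\lesssim\mu^{j-1}\quad(j\ge1).
\]
Fix such a phase and an integer $\kappa\ge\mu$. A \emph{wave of size $A$} is a sum of boundedly many terms $f(\kappa\phi)F$ of the following kind. The profile $f$ is smooth, $1$-periodic, of mean zero and independent of $\Lambda$. The amplitude $F=O(A;\mu)$ is supported in the interior of the time slab. A wave of size $A$ is periodic in $x$ and is $O(A;\kappa)$.

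A spatial derivative of such a wave is the sum of a wave of size $\kappa A$, where the derivative falls on the profile, and a wave of size $\mu A$. The same holds for $D_b$, and in that case the first part is absent if $c=0$.

\begin{lem}\label{Lpot}
Let $f$ be a profile, and let $\cE$ denote various waves of size $A\mu/\kappa$.
\begin{enumerate}
\item[(a)] If $W=O(A;\mu)$ is an amplitude with $W\cdot\xi=0$, there is a symmetric wave $B$ of size $A/\kappa$ such that $X=\div B$ is divergence free and
\[
X=f(\kappa\phi)W+\cE,\qquad\cL_bX=\div\big(-2c\,f(\kappa\phi)|\xi|^{-2}W\odot\xi+\cE\big).
\]
\item[(b)] If $S=O(A;\mu)$ is a symmetric amplitude with $S\xi=0$, then $\div(f(\kappa\phi)S)=\div\cE$.
\item[(c)] The spatial mean of a wave of size $A$ is $\lesssim_MA(\mu/\kappa)^M$ for every $M$.
\end{enumerate}
The tensors $\cE$ are symmetric. All fields constructed here vanish outside the time support of the given amplitude.
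\end{lem}

\begin{proof}
In this proof $i,j,k,l$ are coordinate indices, summed when repeated. If $H^{ijkl}$ is antisymmetric in $(i,j)$ and in $(k,l)$, then
\[
\mathcal T[H]^{ik}:=\partial_j\partial_l\big(H^{ijkl}+H^{klij}\big)
\]
is symmetric and divergence free. Let $f_2$ be the periodic function of mean zero with $f_2''=f$.

(a) Put
\[
Y^{ijk}=\frac{f_2(\kappa\phi)}{\kappa^2|\xi|^4}(W^i\xi^j-W^j\xi^i)\xi^k,\qquad B^{ik}=\partial_j(Y^{ijk}+Y^{kji}).
\]
Since $Y$ is antisymmetric in $(i,j)$, we have $X^i=\partial_j\partial_kY^{ijk}$ and $\div X=0$. Letting all derivatives fall on the profile and using $W\cdot\xi=0$, we find $X=f(\kappa\phi)W+\cE$ and
\begin{equation}\label{B}
B=2\kappa^{-1}f_2'(\kappa\phi)|\xi|^{-2}W\odot\xi+\kappa^{-1}\cE .
\end{equation}
Now let $H^{ijkl}=Y^{ijk}b^l-Y^{ijl}b^k$ and
\[
\Sigma:=\partial_tB+2b\odot X+\mathcal T[H].
\]
Then $\Sigma$ is symmetric and $\div\Sigma=\cL_bX$. The terms of $\mathcal T[H]^{ik}$ in which $b$ is not differentiated are
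\[
b^l\partial_l\partial_jY^{ijk}-b^kX^i+b^j\partial_j\partial_lY^{kli}-b^iX^k=b\cdot\nabla B^{ik}-2(b\odot X)^{ik}.
\]
Hence $\Sigma-D_bB$ is a sum of contractions of $\nabla b\otimes\nabla Y$ and $\nabla^2b\otimes Y$, which are waves of size $A/\kappa$. Applying $D_b$ to \eqref{B} finishes the proof of (a).

(b) Take
\[
H^{ijkl}=\frac{f_2(\kappa\phi)}{2\kappa^2|\xi|^4}\big(S^{ik}\xi^j\xi^l-S^{jk}\xi^i\xi^l-S^{il}\xi^j\xi^k+S^{jl}\xi^i\xi^k\big).
\]
Since $S\xi=0$, we have $\mathcal T[H]=f(\kappa\phi)S+\cE$. Now take the divergence.

(c) For scalar $F$, the function $f(\kappa\phi)F$ has the same mean as $-\kappa^{-1}f_2'(\kappa\phi)\div(F\xi/|\xi|^2)$. Repeat this $M$ times.
\end{proof}

When $c=1$, every oscillating stress can be absorbed. This is our Newton step.

\begin{lem}\label{Labs}
Let $c=1$ and $\kappa=\Lambda\mu$, and let $S$ be a symmetric wave of size $a^2$. There are waves $B$ and $u=\div B$ of size $a^2$, a scalar $\pi$, and a symmetric wave $S'$ of size $a^4$, such that
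\[
\div u=0,\qquad\cL_bu+\div S=\div S'+\nabla\pi .
\]
They vanish outside the time supports of the amplitudes of $S$.
\end{lem}

\begin{proof}
Consider one term $f(\kappa\phi)F$, with $F=O(A;\mu)$ symmetric. Put $P=|\xi|^{-2}\xi\cdot F\xi$ and $W=F\xi-P\xi$. Then $W\cdot\xi=0$, and
\[
F=P\,\Id+2|\xi|^{-2}W\odot\xi+F^\perp\qquad\text{with }F^\perp\xi=0 .
\]
The first term contributes a gradient. The second is cancelled by the field $X$ of Lemma~\ref{Lpot}(a), and Lemma~\ref{Lpot}(b) applies to the third. What remains is the divergence of a symmetric wave of size $A/\Lambda$. Starting from $A=a^2$, we repeat this $2m$ times and add up the fields $X$. The final size is $a^2\Lambda^{-2m}=a^4$.
\end{proof}

We now define the staircase. Let $\cK$ be the set of directions in Lemma~\ref{Lgeo}. Choose nonnegative smooth $1$-periodic functions $h_*$ and $h_k$, $k\in\cK$, with pairwise disjoint supports and with $\int_0^1h_*^2=\int_0^1h_k^2=1$. Choose $\chi\in C_c^\infty(-1,1)$ such that $\chi\ge0$ and the functions $\chi_i(t)=\chi(t/\tau-i)$ satisfy $\sum_i\chi_i^2=1$.

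Let $\Phi_i$ solve \eqref{flow} with $b=\tilde v$. Put $\kappa_i=\Lambda^2$ for even $i$ and $\kappa_i=\Lambda^3$ for odd $i$. On the support of $\chi_i$, define
\[
g_{i,k}:=h_*(\theta_{i-1})\,h_k(\theta_i)=O(1;\Lambda^3),\qquad\theta_i:=\kappa_i(\Phi_i^1-t).
\]
These functions do not interact:
\begin{equation}\label{disj}
\chi_ig_{i,k}\;\chi_{i'}g_{i',k'}=0\qquad\text{if }(i,k)\ne(i',k').
\end{equation}
Indeed, if $|i-i'|\ge2$ then $\chi_i\chi_{i'}=0$. If $i'=i+1$, the product contains $h_k(\theta_i)h_*(\theta_i)=0$. If $i'=i$, it contains $h_k(\theta_i)h_{k'}(\theta_i)=0$.

One factor of $g_{i,k}^2$ has frequency $\Lambda^2$ and the other has frequency $\Lambda^3$. Call them $H_{\rm slow}$ and $H_{\rm fast}$. Both profiles have mean one, and
\begin{equation}\label{split}
g_{i,k}^2-1=(H_{\rm slow}-1)+(H_{\rm fast}-1)H_{\rm slow}.
\end{equation}
So if $F=O(a^2;\Lambda)$ is supported where $\chi_i$ is, then $(g_{i,k}^2-1)F$ is the sum of two waves of size $a^2$ with $c=1$. They have $(\mu,\kappa)=(\Lambda,\Lambda^2)$ and $(\mu,\kappa)=(\Lambda^2,\Lambda^3)$.

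\subsection{The Newton--Nash step}\label{NN}

In the sums below, at most two values of $i$ contribute at any time.

\medskip\noindent\textbf{Step 1: Construction of the perturbations.}
Fix $\tau$ and $\eta$, depending only on $d$, so small that
\[
M_i:=\nabla\Phi_i\big(\Id-\widetilde R/\rho^2\big)\nabla\Phi_i^T
\]
takes values in the domain of Lemma~\ref{Lgeo}. Define
\[
W_{i,k}:=\chi_i\,\rho\,\Gamma_k(M_i)(\nabla\Phi_i)^{-1}k=O(a;\Lambda).
\]
Lemma~\ref{Lgeo} gives
\begin{equation}\label{dec}
\sum_{i,k}W_{i,k}\otimes W_{i,k}=\rho^2\Id-\widetilde R .
\end{equation}
Let $S_1:=\sum_{i,k}(g_{i,k}^2-1)W_{i,k}\otimes W_{i,k}$. Apply Lemma~\ref{Labs}, with $b=\tilde v$, to each of the waves given by \eqref{split}, and sum. We obtain a divergence-free field $u$ and a symmetric tensor $R_1$ with
\begin{equation}\label{newton}
\cL_{\tilde v}u+\div S_1=\div R_1+\nabla\pi,\qquad u=O(a^2;\Lambda^3),\qquad R_1=O(a^4;\Lambda^3).
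\end{equation}

The field $\bar v:=\tilde v+u$ is $\Lambda^3$-regular, because $a^2\Lambda^3\le a$. Let $\bar\Phi_i$ solve \eqref{flow} with $b=\bar v$. Since $D_{\bar v}(\bar\Phi_i-\Phi_i)=-u\cdot\nabla\Phi_i$, Lemma~\ref{Ltr} gives $\bar\Phi_i-\Phi_i=O(a^2;\Lambda^3)$. Therefore
\begin{equation}\label{Wbar}
\bar W_{i,k}:=\chi_i\,\rho\,\Gamma_k(M_i)(\nabla\bar\Phi_i)^{-1}k=W_{i,k}+O(a^3\Lambda^3;\Lambda^3).
\end{equation}
Let $\phi_{i,k}=\zeta_k\cdot\bar\Phi_i$, with $\zeta_k$ as in Lemma~\ref{Lgeo}. Then $\bar W_{i,k}\cdot\nabla\phi_{i,k}=0$, because $k\cdot\zeta_k=0$. Apply Lemma~\ref{Lpot}(a) with
\[
b=\bar v,\quad c=0,\quad(\mu,\kappa)=(\Lambda^3,\lambda),\quad f=\psi:=\sqrt2\cos(2\pi\,\cdot),\quad W=g_{i,k}\bar W_{i,k}.
\]
Let $w$ be the sum over $(i,k)$ of the resulting fields, and set
\[
v':=v+u+w .
\]

\medskip\noindent\textbf{Step 2: Estimates for the perturbations.}
At the new scale, time derivatives are cheaper than spatial ones. Write $F=\hO(A)$ if
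\[
|(\partial_t+V\cdot\nabla)^i\partial_x^\alpha F(z)|\lesssim A(a\lambda)^i\lambda^{|\alpha|}\qquad\text{for all $z$ and $i+|\alpha|\le N$, where }V=v(z).
\]
This notation respects products. It is unchanged if $V$ is modified by a vector of size $\lesssim a$. Since $\Lambda^3\le a^{-1}\le a\lambda$, a field that is $O(A;\Lambda^3)$ is $\hO(A)$. By \eqref{moll}, $v-\tilde v$ and $R-\widetilde R$ are $\hO(a^4)$.

We claim that $f(\lambda\phi_{i,k})=\hO(1)$ for every profile $f$. The first spatial derivatives of $\lambda\phi_{i,k}$ are $\lesssim\lambda$. Its first time derivative in the frame is $\lambda(v-\bar v)\cdot\nabla\phi_{i,k}$, which is $\lesssim a^2\lambda$. Its derivatives of order $n\ge2$ are
\[
\lesssim\lambda\Lambda^{3(n-1)}\le a^{-n-2}\le(a\lambda)^n .
\]
The claim now follows from the chain rule. Thus every wave of size $A$ with phase $\phi_{i,k}$ is $\hO(A)$. Since $a\Lambda^3/\lambda=a^4\Lambda^3$, Lemma~\ref{Lpot}(a) yields
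\begin{equation}\label{w}
w=\sum_{i,k}\psi(\lambda\phi_{i,k})g_{i,k}\bar W_{i,k}+\hO(a^4\Lambda^3),\qquad\cL_{\bar v}w=\div R_2,\qquad R_2=\hO(a^4\Lambda^3),
\end{equation}
with $R_2$ symmetric. In particular, $u+w=\hO(a)$.

\medskip\noindent\textbf{Step 3: Estimates for the Reynolds stress.}
By \eqref{disj}, \eqref{dec}, \eqref{Wbar} and \eqref{w},
\begin{equation}\label{ww}
w\otimes w=\rho^2\Id-\widetilde R+S_1+S_2+R_3,\qquad R_3=\hO(a^4\Lambda^3),
\end{equation}
where
\[
S_2:=\sum_{i,k}(\psi^2-1)(\lambda\phi_{i,k})\,g_{i,k}^2\bar W_{i,k}\otimes\bar W_{i,k}.
\]
Lemma~\ref{Lpot}(b) applies to each term of $S_2$. Hence $\div S_2=\div R_4$ for a symmetric tensor $R_4=\hO(a^5\Lambda^3)$. From \eqref{ER},
\[
\partial_tv'+\div(v'\otimes v')+\nabla p=\cL_{\tilde v}u+\cL_{\bar v}w+\div\big(R+w\otimes w+u\otimes u+2(v-\tilde v)\odot(u+w)\big).
\]
Insert \eqref{newton}, \eqref{w} and \eqref{ww}, and recall that $\rho$ depends only on time. We find that $(v',R')$ is an Euler--Reynolds flow, where $R'$ is the trace-free part of
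\[
R-\widetilde R+R_1+R_2+R_3+R_4+u\otimes u+2(v-\tilde v)\odot(u+w).
\]
Every term has been estimated above, and so
\begin{equation}\label{Rnew}
R'=\hO(a^4\Lambda^3).
\end{equation}
By Lemmas~\ref{Lrho}--\ref{Labs}, the fields $u$, $w$ and $R'$ vanish for $t\notin J$.

\begin{prop}[Energy estimate]\label{Pen}
For all $t$, we have $\big|\fint|v'|^2-E-d\rho^2\big|\lesssim a^4\Lambda^3$.
\end{prop}

\begin{proof}
We expand
\[
\fint|v'|^2-E=\fint|w|^2+2\fint(v+u)\cdot w+2\fint v\cdot u+\fint|u|^2 .
\]
By Lemma~\ref{Lpot}(c) with $M=2m$, the means of $S_1$ and $S_2$ are $\lesssim a^4$. Taking the trace of \eqref{ww} shows that the first term differs from $d\rho^2$ by $\lesssim a^4\Lambda^3$.

The field $w$ is the divergence of a tensor of size $a/\lambda=a^4$, and $|\nabla(v+u)|\lesssim1$. So the second term is $\lesssim a^4$.

In the third term we may replace $v$ by $\tilde v$, at a cost of $a^6$. After an integration by parts it becomes a sum of means of the waves $\nabla\tilde v:B$, with $B$ as in Lemma~\ref{Labs}. These means are $\lesssim a^4$ by Lemma~\ref{Lpot}(c). The last term is $\lesssim a^4$ by \eqref{newton}.
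\end{proof}

\subsection{Proof of Proposition \ref{P1}}\label{PfP1}

Part (ii) follows from $u+w=\hO(a)$.

For (i), note that $|v'-v|\lesssim a$, so the estimates above also hold in the frames of $v'$. Consider a derivative of order $i$ in time and $\alpha$ in space, with $i+|\alpha|\le N$. Passing to the units $(K^{-1},K^{-\sigma})$ multiplies it by $K^{(\sigma-1)i-|\alpha|}$. There is a further factor $K^\sigma$ for velocities and $K^{2\sigma}$ for stresses. By \eqref{par} and \eqref{Rnew}, the new derivatives of $v$ (of positive order), of $u+w$ and of $R'$ are bounded, respectively, by constant multiples of
\[
K^{2\sigma-1},\qquad(aK^\sigma)^{i+1}\Lambda^{-i-|\alpha|}\le\Lambda^{-2},\qquad a^2\Lambda^3(aK^\sigma)^{i+2}\Lambda^{-i-|\alpha|}\le a^2\Lambda^{-1}.
\]
This gives \eqref{N1} for large $\Lambda$.

For $t\in J$, Proposition~\ref{Pen}, \eqref{Gt} and \eqref{nu} give
\[
|G'-(\widetilde G-d\rho^2)|\lesssim a^4\Lambda^3\le\nu/\Lambda .
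\]
Hence $\nu\le G'\le3\nu$, by Lemma~\ref{Lrho}. For $t\notin J$, we have $R'=0$ and $G'=G\in[0,3\nu]$. Since $K^{2\sigma}\nu=a^2$, this proves \eqref{N2} in the new units. It also proves $G'\ge\min\{G,\nu\}$.

For (iii), take $t=t_i$ with $|t_i-t_0|\le1$, and take $k\in\cK$ with $\zeta_k=\ee_j$. At this time $\chi_i=1$, $\phi_{i,k}=x_j$ and $|\bar W_{i,k}|\gtrsim a$.

Each of $h_*$ and $h_k$ exceeds $1$ on some interval. Along the segment $x_0+[0,1]\ee_1$, the phases $\theta_{i-1}$ and $\theta_i$ increase at rates comparable to $\kappa_{i-1}$ and $\kappa_i$. Thus the slow factor of $g_{i,k}$ exceeds $1$ on a subsegment of length $\gtrsim\Lambda^{-2}$, and on that subsegment the fast phase covers a full period. So $g_{i,k}>1$ at some point.

Move this point by at most $1/\lambda$ to a point $x$ with $\lambda x_j\in\Z$, and put $z=(t,x)$. Since $|\nabla g_{i,k}|\lesssim\Lambda^3$, we have $g_{i,k}(t,x+y)\ge\frac12$ for $|y|\le d/\lambda$. By \eqref{disj} and \eqref{w}, for such $y$,
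\[
\big|w(t,x+y)-\sqrt2\cos(2\pi\lambda y_j)\,(g_{i,k}\bar W_{i,k})(z)\big|\lesssim a^4\Lambda^3 .
\]
On the same ball, $v+u$ varies by $\lesssim\lambda^{-1}=a^3$. Hence $\delta_{r\ee_j}\delta_hv'(z)$ differs from $4\sqrt2\,(g_{i,k}\bar W_{i,k})(z)$ by $\lesssim a^3$. This proves (iii). \qed

\subsection{Proofs of Proposition \ref{P2} and Theorem \ref{T2}}

\begin{proof}[Proof of Proposition \ref{P2}]
Apply Lemma~\ref{Lframe}, with $\beta=\gamma$, to $v$ written in the units $(\ell,(1+|v|_\gamma)\ell^\gamma)$. Since $\ell>0$ is arbitrary, we obtain
\begin{equation}\label{traj}
|v(t+s,x+sv(t,x))-v(t,x)|\le C|s|^{\gamma/(1-\gamma)} .
\end{equation}
This is a form of the regularity along trajectories proved in \cite{Is23}.

Fix $z=(t,x)$ and put $r=|s|+|y|$. Below, $\approx$ denotes equality up to an error of at most $Cr^{\gamma(1+\gamma)}$. If $|y'|\le Cr$, then $|s|\,|v(t,x+y')-v(z)|\le Cr^{1+\gamma}$. Since $\frac{\gamma}{1-\gamma}\ge\gamma(1+\gamma)$, estimate \eqref{traj} at $(t,x+y')$ gives
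\[
v(t+s,x+y'+sv(z))\approx v(t,x+y').
\]
The same holds for $v'$. Now use $sv'(z)=sv(z)+h$. We apply the relation for $v'$ at $y'$ and the relation for $v$ at $y'+h$, and subtract:
\[
D(t+s,x+y'+sv'(z))\approx D(t,x+y')-\delta_hv(t,x+y').
\]
Subtracting the case $y'=0$ from the case $y'=y$, we get
\[
\delta_y\delta_hv(z)\approx\delta_yD(z)-\delta_yD(t+s,x+sv'(z)).
\]
Each term on the right is at most $|D|_\gamma|y|^\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The field $v$ is a steady solution in $\cS^\gamma$. Let $D=v'-v$, and suppose that $D^j(z)\ne0$ for some $j\ge2$. By continuity we may assume that $x_j$ is a terminating decimal. For large $n$, put $r=\frac1210^{-n}$, $y=r\ee_j$, $s=r/D^j(z)$ and $h=sD(z)$. Then
\[
|\delta_y\delta_hv(z)|=|f(x_j+2r)-2f(x_j+r)+f(x_j)| .
\]
The terms of $f$ with index greater than $n$ contribute zero. The term with index $n$ contributes $4\cdot10^{-n\gamma}$. The earlier terms contribute at most
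\[
\pi^2\,10^{-n\gamma}\sum_{i\ge1}10^{-i(2-\gamma)}\le10^{-n\gamma}.
\]
Hence $|\delta_y\delta_hv(z)|\ge3r^\gamma$. Letting $n\to\infty$ in Proposition~\ref{P2} gives $|D|_\gamma\ge\frac32$, a contradiction.

So $v'$ is parallel to $\ee_1$. Being divergence free, it does not depend on $x_1$. Therefore $\div(v'\otimes v')=0$ and $\partial_tv'=0$.
\end{proof}

\section{Generic energy profiles in the little H\"older class}\label{S4}

Theorem~\ref{T3} follows from an approximation result with some freedom in the energy.

\begin{prop}\label{Papp}
Let $v\in\cS_0^\gamma$ and $\epsilon>0$. There are a Lipschitz function $e_0$ and a number $\epsilon'>0$ with the following property. For every Lipschitz function $\theta$ with $\|\theta\|_{C^{\gamma^*}(\R)}\le\epsilon'$, there is $v'\in\cS^\beta$ with $\|v'-v\|_\gamma\le\epsilon$ and $e_{v'}=e_0+\theta$.
\end{prop}

\begin{proof}
For $1/\ell\in\mathbb N$, put
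\[
\varepsilon_\ell:=\ell+\sup_{r>0}\omega_v(\ell r)\,r^\gamma(1+r)^{-\beta}.
\]
The function $\omega_v$ is bounded and tends to zero at $0$, and $\gamma<\beta$. Hence $\varepsilon_\ell\to0$ as $\ell\to0$. In the units $(\ell,\varepsilon_\ell\ell^\gamma)$, the solution $v$ satisfies \eqref{inc}. Proposition~\ref{Pcg} provides an Euler--Reynolds flow, which we denote by $(v_0,R_0)$ in the original variables. It satisfies
\[
\|v_0-v\|_0\le C\varepsilon_\ell\ell^\gamma,\qquad\|\nabla v_0\|_0\le C\varepsilon_\ell\ell^{\gamma-1},
\]
with $C$ independent of $\ell$. We use the first bound for increments with $|h|\ge\ell$. For $|h|\le\ell$ we use the second bound together with $\omega_v(\ell)\le2\varepsilon_\ell$. This gives $\|v_0-v\|_\gamma\le C\varepsilon_\ell$.

Let $U_0=B\varepsilon_\ell\ell^\gamma$ with $B\ge1$. In the units $(\ell,U_0)$ we have
\[
[v_0]_j\le C/B\quad(1\le j\le N),\qquad[R_0]_j\le C/B^2\quad(0\le j\le N).
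\]
In the same units, the time derivative of $\fint|v_0|^2$ is at most $C/B^3$. Fix $B$, independently of $\ell$, so that \eqref{N1} holds and this derivative is at most $a^4/2$.

Put $e_0=\int|v_0|^2\dd x+2a^2U_0^2$. If $\epsilon'$ is small, depending on $\ell$, then $(v_0,R_0,e_0+\theta)$ is normalized in the units $(\ell,U_0)$ and satisfies \eqref{ehyp}. Corollary~\ref{C1} gives $v'\in\cS^\beta$ with energy $e_0+\theta$ and $\|v'-v_0\|_\gamma\le C_\Lambda B\varepsilon_\ell$. It remains to choose $\ell$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Since $\cS^\beta\subset\cS_0^\gamma$, density follows from Proposition~\ref{Papp}. For a bounded interval $I$ with rational endpoints and for $p,n\in\mathbb N$, let
\[
\mathcal C_{I,p,n}=\Big\{v\in\cS_0^\gamma:\ \iint_{I\times I}\Big(\frac{|e_v(t)-e_v(s)|}{|t-s|^{\gamma^*}}\Big)^p\frac{\dd t\dd s}{|t-s|}\le n\Big\}.
\]
These sets are closed by Fatou's lemma. By \eqref{ereg}, if the integral is finite for some real $p\ge1$, then it is finite for all larger $p$. So every $v\in\cS_0^\gamma$ that fails the property in the theorem belongs to one of these countably many sets.

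It remains to show that $\mathcal C_{I,p,n}$ has empty interior. Given $v$ and $\epsilon$, take $e_0$ and $\epsilon'$ from Proposition~\ref{Papp}. The space $C^{\gamma^*}=B^{\gamma^*}_{\infty,\infty}$ is not contained in $W^{\gamma^*,p}=B^{\gamma^*}_{p,p}$ on any interval. So there is $\theta_0\notin W^{\gamma^*,p}(I)$ with $\|\theta_0\|_{C^{\gamma^*}(\R)}\le\epsilon'$. Its mollifications $\theta$ are Lipschitz and obey the same bound. By Fatou's lemma, their $W^{\gamma^*,p}(I)$ seminorms are unbounded, while that of $e_0$ is finite. For a suitable $\theta$, the solution $v'$ therefore lies outside $\mathcal C_{I,p,n}$ and within distance $\epsilon$ of $v$.
\end{proof}

\begin{appendices}

\section{Coarse graining of rough solutions}\label{AA}

Let $v$ be a continuous weak solution of \eqref{E}, with any spatial period, such that
\begin{equation}\label{inc}
\|\delta_hv\|_0\le(1+|h|)^\beta\qquad\text{for all }h .
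\end{equation}
In this appendix, constants depend only on $d$, on $\beta$ and on the number of derivatives.

Let $S_k$ be the Fourier multiplier with symbol $\varsigma(2^k\xi)$. Here $\varsigma$ is smooth and radial, equals $1$ for $|\xi|\le1$, and vanishes for $|\xi|\ge2$. Thus large $k$ corresponds to large length scales. Put $\Delta_k=S_k-S_{k+1}$ and $b_k=S_kv$. A \emph{$k$-kernel} is a function $2^{-kd}T_0(2^{-k}x)$, possibly tensor valued, with $T_0$ in a fixed bounded subset of the Schwartz class. We identify multipliers with their kernels. By \eqref{inc}, for $k\ge-1$,
\[
\|v-b_k\|_0\lesssim2^{k\beta},\qquad\|\nabla b_k\|_0\lesssim2^{k(\beta-1)}.
\]

\begin{lem}\label{Lframe}
Let $0<\beta<\frac12$. In the frame at any point, for $|t|\le2$ and $k\ge-1$,
\[
|v|\lesssim(1+|x|)^\beta,\qquad|b_k|\lesssim(2^k+|x|)^\beta,\qquad|\partial_tb_k|\lesssim2^{-k}(2^k+|x|)^{2\beta}.
\]
\end{lem}

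\begin{proof}
For every constant vector $V$ we have $-\Delta p=\div\div((v-V)\otimes(v-V))$. Taking $V=v(t,x)$ gives $|\nabla\Delta_kp(t,x)|\lesssim2^{k(2\beta-1)}$. By summation, $\|\nabla S_kp\|_0\lesssim2^{k(2\beta-1)}$. Now use
\begin{equation}\label{dtb}
\partial_tb_k=-S_k\div(v\otimes v)-\nabla S_kp .
\end{equation}
Subtracting the constant $(v\otimes v)(t,0)$ under the divergence, we obtain
\[
|\partial_tb_0(t,0)|\lesssim1+|v(t,0)|\lesssim1+|b_0(t,0)| .
\]
Since $v(0,0)=0$, Gr\"onwall's inequality gives $|v(t,0)|\lesssim1$. The first two bounds now follow from \eqref{inc}, and the third follows from \eqref{dtb}.
\end{proof}

\begin{prop}\label{Pcg}
Let $0<\beta<\frac13$. There is an Euler--Reynolds flow $(v^\sharp,R^\sharp)$, with the same period as $v$, such that
\[
\|v^\sharp-v\|_0\lesssim1,\qquad[v^\sharp]_{i+1}+[R^\sharp]_i\lesssim1\quad\text{for all }i\ge0 .
\]
\end{prop}

Spatial mollification alone is not enough, since it leaves the stress rough in time. We smooth each Littlewood--Paley piece in time, in the frame that belongs to its own scale.

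\begin{proof}
\textbf{Step 1: Smoothing operators.}
Fix $\varphi\in C_c^\infty(-1,1)$ with integral one. In a given frame, let $Q^\varphi$ be the convolution of $Q$ with $\varphi$ in time. Define
\[
\cM_j^TQ(t,x)=\iint\varphi(s)\,T\big(x-y-sb_j(t-s,y)\big)\,Q(t-s,y)\dd y\dd s .
\]
This operator commutes with Galilean changes of variables, and $T'*\cM_j^TQ=\cM_j^{T'*T}Q$. If $T$ is a $k$-kernel, $k\ge-1$ and $-1\le j\le k+12$, then
\begin{equation}\label{M}
[\cM_j^TQ]_i\lesssim\|Q\|_0,\qquad\big|\cM_j^TQ-T*Q^\varphi\big|(0)\lesssim2^{k(\beta-1)}\|Q\|_0 ,
\end{equation}
where $0$ is the origin of any frame. To see this, recall that $|b_j(t-s,y)|\lesssim(2^k+|y|)^\beta$, so the shift does not affect the decay of $T$ and its derivatives. For the first bound, integrate in $t'=t-s$; all derivatives then fall on $\varphi$ and $T$. The second bound is the mean value theorem.

We also use the following consequence of the Landau--Kolmogorov inequalities.
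\begin{enumerate}
\item[(L)] Let $\epsilon>0$. Suppose that $|F_j|\lesssim2^{-\epsilon j}$ on the unit ball of a frame, and that $[F_j]_i\lesssim2^j$ for every $i\ge1$. Then each derivative of $F_j$ at the origin is $\lesssim2^{-\epsilon j/2}$.
\end{enumerate}
Here we used that $|v|\lesssim1$ on this ball, so that the brackets control ordinary derivatives.

\smallskip\noindent\textbf{Step 2: The velocity.}
Put $u_{-1}=v-b_0$ and $u_j=\Delta_jv$ for $j\ge0$. Then $v=b_\infty+\sum_{j\ge-1}u_j$, where the mean $b_\infty$ is constant. By periodicity, all sums in this proof are finite. Let $\Pi_j=\PP(S_{j-1}-S_{j+2})$, so that $\Pi_ju_j=u_j$ for $j\ge0$. Define
\[
u^\sharp_{-1}=0,\qquad u^\sharp_j=\cM_j^{\Pi_j}u_j\quad(j\ge0),\qquad b^\sharp_j=b_\infty+\sum_{j'\ge j}u^\sharp_{j'},\qquad v^\sharp=b^\sharp_0 .
\]
The field $v^\sharp$ is smooth and divergence free. We have $\|u_j\|_0\lesssim2^{j\beta}$. For $j\ge0$, Lemma~\ref{Lframe} shows that the first space-time derivatives of $u_j$ are $\lesssim2^{j(2\beta-1)}$ on the unit ball of any frame. Together with \eqref{M}, this gives
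\begin{equation}\label{diff}
\|u^\sharp_j-u_j\|_0+\|b^\sharp_j-b_j\|_0\lesssim2^{j(2\beta-1)},\qquad[u^\sharp_j]_i\lesssim2^{j\beta}\qquad(j\ge0).
\end{equation}
Hence $\|v^\sharp-v\|_0\lesssim1$. Applying (L) to $u^\sharp_j-u_j(0)$ and summing, we get $[v^\sharp]_i\lesssim1$ for $i\ge1$.

\smallskip\noindent\textbf{Step 3: The main part of the stress.}
Let $q_j=\sum_{|j'-j|\le4}u_j\odot u_{j'}$, and define $q^\sharp_j$ in the same way from the $u_j^\sharp$. Bony's decomposition reads
\begin{equation}\label{bony}
v\otimes v=b_\infty\otimes b_\infty+\sum_jq_j+2\sum_ju_j\odot b_{j+5},
\end{equation}
and likewise for $v^\sharp$. Put
\[
R^0=\sum_{j\ge-1}R^0_j,\qquad R^0_j=q^\sharp_j-\cM_j^{S_{j-10}}q_j .
\]
For $j\ge4$ we have $S_{j-10}q_j=q_j$, and $|\partial_tq_j(t,0)|\lesssim2^{j(3\beta-1)}$ for $|t|\le1$ in any frame. So \eqref{M} and \eqref{diff} give
\[
\|R_j^0\|_0\lesssim2^{j(3\beta-1)},\qquad[R^0_j]_i\lesssim2^{2j\beta}.
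\]
For $j<4$ these bounds follow directly from $\|q_j\|_0\lesssim1$. Since $\beta<\frac13$, (L) gives $[R^0]_i\lesssim1$ for all $i\ge0$.

\smallskip\noindent\textbf{Step 4: The residual.}
Let $F=D_{v^\sharp}v^\sharp-\div R^0$. Then $[F]_i\lesssim1$ for all $i\ge0$. Also, $F$ has mean zero and its spectrum lies in $|\xi|\le2^{12}$. We claim that
\begin{equation}\label{res}
\|\PP\Delta_kF\|_0\lesssim2^{k(3\beta-2)}\qquad(k\ge-12).
\end{equation}
We may assume $k\ge20$ and work at the origin of a frame. Subtracting the Euler equations convolved with $\varphi$, we find
\[
\PP\Delta_kF=\partial_t\Delta_k(v^\sharp-v^\varphi)+\PP\Delta_k\div Z,\qquad Z=v^\sharp\otimes v^\sharp-R^0-(v\otimes v)^\varphi .
\]

The first term is the sum over $|j-k|\le3$ of $\partial_t(\cM_j^Tu_j-T*u_j^\varphi)$, with $T=\Delta_k\Pi_j$. In the definition of $\cM_j^T$, expand
\[
T(x-y-sb_j)-T(x-y)=-s\,b_j\cdot\nabla T(x-y)+s^2\!\int_0^1(1-\theta)\,b_j\otimes b_j:\nabla^2T(x-y-\theta sb_j)\dd\theta .
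\]
In the linear part, let $\partial_t$ fall on $(b_j\otimes u_j)(t-s,y)$. By Lemma~\ref{Lframe} this contributes $\lesssim2^{-k}2^{k(3\beta-1)}$. In the quadratic part, integrate in $t'=t-s$, so that $\partial_t$ falls on $s^2\varphi(s)$ or on $\nabla^2T$. This contributes $\lesssim2^{-2k}2^{3k\beta}$.

For the second term, \eqref{bony} gives
\[
Z=\sum_j\big(\cM_j^{S_{j-10}}q_j-q_j^\varphi\big)+2\sum_j\big(u^\sharp_j\odot b^\sharp_{j+5}-(u_j\odot b_{j+5})^\varphi\big).
\]
In the first sum, $\Delta_k$ annihilates the terms with $j\ge k+12$. To the other terms we apply \eqref{M} with the $k$-kernel $T=2^k\PP\div\Delta_kS_{j-10}$. Note that $\Delta_kS_{j-10}q_j=\Delta_kq_j$ for all $j$, because $k\ge20$. The total contribution is
\[
\lesssim2^{-k}\sum_{j<k+12}2^{k(\beta-1)}2^{2j\beta}\lesssim2^{k(3\beta-2)}.
\]
In the second sum, only $|j-k|\le5$ contribute. For these $j$, \eqref{diff} and Lemma~\ref{Lframe} bound the summand at time $0$ by $C2^{-k}(2^k+|x|)^{3\beta}$. Since $2^k\PP\Delta_k\div$ is a $k$-kernel, \eqref{res} follows.

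\smallskip\noindent\textbf{Step 5: Conclusion.}
For a divergence-free field $f$ of mean zero, put $\mathcal Rf=\Delta^{-1}(\nabla f+\nabla f^T)$. This tensor is symmetric, and $\div\mathcal Rf=f$. Let $R^\sharp$ be the trace-free part of
\[
R^0+\sum_{k\ge-12}\mathcal R\PP\Delta_kF .
\]
Then $(v^\sharp,R^\sharp)$ solves \eqref{ER}. By \eqref{res}, the $k$-th summand is $\lesssim2^{k(3\beta-1)}$ in the uniform norm. It has the form $2^kT*F$ for a $k$-kernel $T$. By (L), it remains only to show that $[T*F]_i\lesssim1$ for all $i$.

In a frame, since $\div v^\sharp=0$, every smooth periodic $H$ satisfies
\[
\partial_t(T*H)=T*D_{v^\sharp}H-\partial_lT*(v^{\sharp l}H).
\]
By induction, $\partial_t^i(T*F)$ is a sum of terms $\nabla^nT*H_n$ with $n\le i$. Each $H_n$ is a product of at most $n$ factors $v^\sharp$ and of bounded factors of the form $D_{v^\sharp}^{i'}F$ or $D_{v^\sharp}^{i'+1}v^\sharp$. Now $|v^\sharp(0,x)|\lesssim1+|x|$ and $\int|\nabla^nT|(1+|x|)^n\dd x\lesssim1$, so each term is bounded at the origin. Additional spatial derivatives fall on $T$ and do no harm.
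\end{proof}

\section{Analytic tools}\label{AB}

\begin{lem}[Transport estimate]\label{Ltr}
Let $b$ be $\mu$-regular with $\mu\ge1$. On $|t-t_i|\le2\tau$, let $Q=O(1;\mu)$ be matrix valued and let $H=O(A;\mu)$. Then the solution of
\[
D_bF=QF+H,\qquad F(t_i,\cdot)=0
\]
is $O(A;\mu)$.
\end{lem}

\begin{proof}
We first bound spatial derivatives, by induction on their order $n$. In the equation for $\nabla^nF$, the terms of order $n$ have the bounded coefficients $Q$ and $\nabla b$. The remaining terms are $\lesssim A\mu^n$ by the induction hypothesis. Gr\"onwall's inequality gives $\|\nabla^nF\|_0\lesssim A\mu^n$.

In a frame we have $\partial_tF=QF+H-b\cdot\nabla F$ and $|b(0)|\le1$. Differentiating this identity at the origin gives the remaining bounds, by induction on the number of time derivatives.
\end{proof}

\begin{lem}[Geometric lemma]\label{Lgeo}
Let $\cK$ consist of the vectors $\ee_i$ and the vectors $\ee_i\pm\ee_j$ with $i<j$. On the set of symmetric matrices $M$ with $\max_{i,j}|M_{ij}-\delta_{ij}|\le\frac1{4d}$, there are smooth positive functions $\Gamma_k$ such that
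\[
M=\sum_{k\in\cK}\Gamma_k(M)^2\,k\otimes k .
\]
There are also vectors $\zeta_k\in\Z^d\setminus\{0\}$ with $\zeta_k\cdot k=0$, among which every $\ee_j$ occurs.
\end{lem}

\begin{proof}
Take $\Gamma_{\ee_i\pm\ee_j}^2=\frac1{4d}\pm\frac12M_{ij}$ and $\Gamma_{\ee_i}^2=M_{ii}-\frac{d-1}{2d}$. Take $\zeta_{\ee_i\pm\ee_j}=\ee_i\mp\ee_j$ and $\zeta_{\ee_i}=\ee_{i+1}$, with indices modulo $d$.
\end{proof}

\end{appendices}

\begin{thebibliography}{99}
\bibitem{BDSV} T. Buckmaster, C. De Lellis, L. Sz\'ekelyhidi Jr. and V. Vicol, Onsager's conjecture for admissible weak solutions, \emph{Comm. Pure Appl. Math.} 72 (2019).
\bibitem{CL} A. Cheskidov and X. Luo, Sharp nonuniqueness for the Navier--Stokes equations, \emph{Invent. Math.} 229 (2022).
\bibitem{CET} P. Constantin, W. E and E. S. Titi, Onsager's conjecture on the energy conservation for solutions of Euler's equation, \emph{Comm. Math. Phys.} 165 (1994).
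\bibitem{DaS} S. Daneri and L. Sz\'ekelyhidi Jr., Non-uniqueness and h-principle for H\"older-continuous weak solutions of the Euler equations, \emph{Arch. Ration. Mech. Anal.} 224 (2017).
\bibitem{DS09} C. De Lellis and L. Sz\'ekelyhidi Jr., The Euler equations as a differential inclusion, \emph{Ann. of Math.} 170 (2009).
\bibitem{DS13} C. De Lellis and L. Sz\'ekelyhidi Jr., Dissipative continuous Euler flows, \emph{Invent. Math.} 193 (2013).
\bibitem{DT} L. De Rosa and R. Tione, Sharp energy regularity and typicality results for H\"older solutions of incompressible Euler equations, \emph{Anal. PDE} 15 (2022); arXiv:1908.03529.
\bibitem{DLY} L. Du, X. Li and W. Ye, Dissipative solutions for 2D Onsager's conjecture, arXiv:2506.15396.
\bibitem{Ey} G. L. Eyink, Energy dissipation without viscosity in ideal hydrodynamics I, \emph{Phys. D} 78 (1994).
\bibitem{GS} M. Giardi and L. Sz\'ekelyhidi Jr., Onsager's conjecture for ideal magnetohydrodynamics, arXiv:2609.19506.
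\bibitem{GR} V. Giri and R.-O. Radu, The Onsager conjecture in 2D: a Newton--Nash iteration, \emph{Invent. Math.} 238 (2024).
\bibitem{Is17} P. Isett, \emph{H\"older Continuous Euler Flows in Three Dimensions with Compact Support in Time}, Ann. of Math. Stud. 196, Princeton University Press, 2017.
\bibitem{Is18} P. Isett, A proof of Onsager's conjecture, \emph{Ann. of Math.} 188 (2018).
\bibitem{Is23} P. Isett, Regularity in time along the coarse scale flow for the incompressible Euler equations, \emph{Trans. Amer. Math. Soc.} 376 (2023).
\bibitem{Is24} P. Isett, On the endpoint regularity in Onsager's conjecture, \emph{Anal. PDE} 17 (2024).
\bibitem{IO16} P. Isett and S.-J. Oh, On nonperiodic Euler flows with H\"older regularity, \emph{Arch. Ration. Mech. Anal.} 221 (2016); arXiv:1402.2305.
\bibitem{IO17} P. Isett and S.-J. Oh, On the kinetic energy profile of H\"older continuous Euler flows, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 34 (2017).
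\bibitem{MY} G. Misio{\l}ek and T. Yoneda, Continuity of the solution map of the Euler equations in H\"older spaces and weak norm inflation in Besov spaces, \emph{Trans. Amer. Math. Soc.} 370 (2018).
\bibitem{On} L. Onsager, Statistical hydrodynamics, \emph{Nuovo Cimento} 6, Suppl. 2 (1949).
\end{thebibliography}

\end{document}
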